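# A short proof of the Chiriac–Jorza theorem on zeros of the Miller basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chiriac and Jorza bounded from below the number of zeros of a Miller form on the unit arc, using a computer search over contours on 1000 subarcs. We give a short proof that needs no computer and yields the exact asymptotic proportion. It also shows that their linear simplification of the bound fails near the end of its range. The same contour formula gives short proofs of stronger forms of their theorems on the Szegő curve and on the height of the zeros.

## 1. Introduction

Write $k=12\ell+k'$ with $k'\in\{0,4,6,8,10,14\}$. Put $e(z)=e^{2\pi iz}$, $q=e(z)$ and $\Gamma=\mathrm{SL}_2(\mathbb Z)$, and let $\mathcal F$ be the standard fundamental domain. For $m\le\ell$, the Miller form of weight $k$ is
$$g=g_{k,m}=q^m+O(q^{\ell+1})=\Delta^\ell E_{k'}F(j),$$
where $E_0=1$ and $F$ is a real polynomial of degree $D=\ell-m$. Put $\delta=m/\ell$. Let $N$ be the number of zeros of $g$ on the open arc $\{e^{i\theta}:\pi/2<\theta<2\pi/3\}$, which joins $i$ to $\rho=e^{2\pi i/3}$.

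### Known results

Building on Rankin and Swinnerton-Dyer [RS], Duke and Jenkins [DJ] proved that $N=D$ for $m=0$. Raveh [Ra] proved this for $\ell>4.5m+9.5$. Zilka [Z] found the limiting distribution of the zeros when they all lie on the arc. Rudnick [Ru] treated fixed $D$.

The best known result is the main theorem of Chiriac and Jorza [CJ, Theorem A, stated in full in §3]. Put
$$L(\delta)=1-2.9832(\delta-0.6194).$$
As $k\to\infty$, the theorem makes four assertions.

- **(A1)** $N=D$ if $0\le\delta<0.6194$.
- **(A2)** $N/D\ge\mathcal P(\delta)$, for a function $\mathcal P$ tabulated by computer (see §4).
- **(A3)** For $\delta<0.9546$, a subset of the zeros becomes equidistributed in $\frac\pi2\le\theta\le\Theta(\delta):=\frac\pi2+\frac\pi6\min(1,L(\delta))$.
- **(A4)** $N/D\ge L(\delta)$ for $0.6194\le\delta<0.9546$.

Their proof, the only one I know, divides the arc into 1000 pieces. On each piece it searches for a contour height in steps of $0.0005$, and the monotonicity of the results is checked by inspection. Assertion (A4) is then read off from the graph of $\mathcal P$.

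### New results

For $0\le\delta<3/\pi$ define
$$U(\tau)=U_\delta(\tau)=-\log|\Delta(\tau)|-2\pi\delta\operatorname{Im}\tau,\qquad \mu=\min_{b>0}U(ib),$$
$$T(\delta)=\max\{\theta\in[\tfrac\pi2,\tfrac{2\pi}3]:U(e^{i\theta})\ge\mu\},$$
$$\Pi(\theta,\delta)=\frac{6\theta/\pi-3+2\delta\cos\theta}{1-\delta},\qquad P(\delta)=\Pi(T(\delta),\delta).$$
As $\theta$ runs along the arc, $\Pi$ increases strictly from $0$ to $1$. Finally, put $h(\theta)=k\theta/2+2\pi m\cos\theta$.

**Theorem 1.** *The following hold as $k\to\infty$, uniformly for $0\le\delta<3/\pi$.*

*(a) If $\delta\le0.62$ and $k$ is large, then $N=D$.*

*(b) Fix $\eta>0$. For large $k$, the function $g(e^{i\theta})$ has a zero between any two consecutive points of $[\pi/2,T(\delta)-\eta]$ at which $h\in\pi\mathbb Z$. Hence $N/D\ge P(\delta)-o(1)$.*

**Corollary 2.** *Assertions (A1), (A2) and (A3) hold, and (A4) holds for $\delta\le0.9$.*

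We do not prove (A4) on its whole printed range, because it is false on part of that range.

**Theorem 3.** *If $k\to\infty$ and $\delta\to\delta_0\in[0,3/\pi)$ with $m\ge 0$, then $N/D\to P(\delta_0)$. Moreover,*
$$P(0.94)<0.037<0.043<L(0.94)\qquad\text{and}\qquad P(0.621)<1.$$

Thus Theorem 1(b) is optimal, and it contains every asymptotically true case of (A4). Numerically, $P$ and $L$ appear to cross near $0.913$; we neither prove nor use this. The threshold for all zeros to lie on the arc is between $0.62$ and $0.621$, below the values $5/8$ and $0.6265\ldots$ conjectured in [Z] and [CJ].

The same method handles the other two lettered theorems of [CJ]. Let $\mathcal S=\{w:|we^{1-w}|=1,\ |w|\le1\}$ be the Szegő curve.

**Theorem 4.** *Let $k$ have either sign, and let $Z$ be the set of zeros of $F(j(z))$ in $\mathcal F$.*

*(a) If $D\to\infty$ and $D=o(|k|)$, then $\{24e(z)/(1-\delta):z\in Z\}$ tends to $\mathcal S$ in the Hausdorff metric.*

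*(b) For large $|k|$ and all $m\le\ell$, every $z\in Z$ has $\operatorname{Im}z\le\frac1{2\pi}\log|k|+O(1)$.*

Part (a) is [CJ, Theorem B], which assumes $D<\alpha\log|k|/\log\log|k|$ with $\alpha<1$. Part (b) improves the constant $2/(1-e^{2\pi}/1728)$ in their height bound to $1/(2\pi)$, which is optimal by [Ru].

### Method

We keep the contour integral of [DJ] and the sign-change count of [RS]. The idea of optimizing the contour height is from [CJ]. The simplification is that the best height does not depend on the point of the arc: it is the saddle point $B$, given by $E_2(iB)=\delta$. One monotonicity lemma then replaces the search.

Theorem 1 is proved completely in §§2–3 and needs one numerical comparison. We use only textbook facts about $\Delta$, $j$ and the Eisenstein series.

## 2. The contour formula

Put
$$\Lambda(p)=-24\sum_{n\ge1}\log(1-p^n)=24\sum_{n\ge1}\frac{\sigma(n)}np^n=24p+36p^2+32p^3+\cdots,$$
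$$\Psi(\tau)=-2\pi i(1-\delta)\tau+\Lambda(e(\tau)).$$
Then $e(m\tau)\Delta(\tau)^{-\ell}=e^{\ell\Psi(\tau)}$ and $\Psi'=2\pi i(\delta-E_2)$. Also
$$U(\tau)=\operatorname{Re}\Psi(\tau)=2\pi(1-\delta)\operatorname{Im}\tau+\operatorname{Re}\Lambda(e(\tau)).\tag{1}$$
All numerical values of $U$ below come from (1) and the three displayed terms of $\Lambda$. For $|p|\le0.016$ the omitted terms total less than $3\cdot10^{-6}$.

Define
$$f(\tau)=\frac{e(m\tau)}{\Delta(\tau)^\ell E_{k'}(\tau)},\qquad K(\tau,X)=\frac{E_{14-k'}(\tau)}{\Delta(\tau)(j(\tau)-X)},$$
$$I_b(X)=\int_{ib-1/2}^{ib+1/2}e^{\ell\Psi(\tau)}K(\tau,X)\,d\tau.$$

**Lemma 5** (Duke–Jenkins). *Suppose the orbit $\Gamma z$ has no point at height $b$ and no elliptic point above height $b$. Then*
$$F(j(z))=I_b(j(z))+\sum_{\substack{\tau\in\Gamma z\bmod\mathbb Z\\ \operatorname{Im}\tau>b}}f(\tau).$$

*Proof.* Put $X=j(z)$. Since $j'=-2\pi iE_{k'}E_{14-k'}/\Delta$, the integrand is $-\frac1{2\pi i}f\,\frac{dj}{j-X}$. Near the cusp $f=F(j)+O(1/j)$, by the definition of $g$. For large $b$, the point $j(\tau)$ winds once clockwise around $X$, so Cauchy's formula gives $I_b(X)=F(X)$. Now lower $b$ on the cylinder $\mathbb H/\mathbb Z$. The poles of $K$ lie in $\Gamma z$, and each one crossed contributes $f(\tau)$. ∎

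We also need the estimate
$$|j(\tau)-j(z)|\gg\operatorname{dist}(\tau,\Gamma z)^3\qquad(\tau,z\text{ in a compact subset of }\mathbb H).\tag{2}$$
By compactness and invariance, it suffices to check this for $\tau$ and $z$ near a common point. There $j=\text{const}+\zeta^\nu$ in a local coordinate $\zeta$, with $\nu\le3$. So $j(\tau)-j(z)$ is a product of $\nu$ factors $\zeta(\tau)-\zeta(z')$ with $z'\in\Gamma z$.

## 3. Proof of Theorem 1

**Lemma 6.** *Let $0\le\delta<3/\pi$.*

*(i) $U(x+ib)<U(ib)$ for $0<|x|\le\frac12$.*

*(ii) $\mu=U(iB)$, where $E_2(iB)=\delta$. Here $B_0\le B<1$ for an absolute constant $B_0>\frac12$.*

*(iii) $U(e^{i\theta})$ is strictly decreasing on $[\pi/2,2\pi/3]$. This also holds for $\delta=3/\pi$.*

*Proof.* (i) The coefficients of $\Lambda$ are positive.

(ii) We have $\frac d{db}U(ib)=2\pi(E_2(ib)-\delta)$. The function $E_2(ib)=1-24\sum\sigma(n)e^{-2\pi nb}$ is strictly increasing, with $E_2(i/2)<1-24e^{-\pi}<0$ and $E_2(i)=3/\pi$.

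(iii) Let $z=e^{i\theta}=x+iy$ with $-\frac12\le x<0$. As in [Ra], the law $\overline{E_2(z)}=E_2(-1/z)=z^2E_2(z)+6z/(\pi i)$ gives $\operatorname{Im}(zE_2(z))=3/\pi$. Hence
$$\frac1{2\pi}\frac{dU}{d\theta}=\operatorname{Re}(zE_2(z))-\delta x=x\Big(\frac3{\pi y}-\delta\Big)-\frac{\operatorname{Im}E_2(z)}y.$$
The first term on the right is negative. Put $r=e^{-2\pi y}<1/200$. Since $|\sin nt|\le n|\sin t|$,
$$\operatorname{Im}E_2(z)=24\sum_{n\ge1}\sigma(n)r^n\sin(2\pi n|x|)\ge24\sin(2\pi|x|)\Big(r-\sum_{n\ge2}n^3r^n\Big)\ge0.\qquad∎$$

Let $z=e^{i\theta}$ lie on the open arc, and put $y=\sin\theta$. Since $\overline{g(z)}=g(-1/z)=z^kg(z)$, the function
$$G(\theta)=e^{ik\theta/2+2\pi my}g(z)$$
is real.

For coprime $(c,d)$ other than $\pm(0,1)$, $\pm(1,0)$, $\pm(1,1)$, we have $|cz+d|^2=c^2+d^2+2cd\cos\theta\ge2$. So modulo $\mathbb Z$, the only points of $\Gamma z$ above height $\frac12$ are $z$ and $-1/z$, at height $y$, and $-1/(z+1)$, at height $y'=y/|z+1|^2\le y$.

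Let $\ell$ be large. One of the three numbers $B$, $B-1/\ell$, $B-2/\ell$ is at distance at least $1/(2\ell)$ from both $y$ and $y'$. Call it $b$. Multiply the identity of Lemma 5 by $e^{ik\theta/2+2\pi my}\Delta(z)^\ell E_{k'}(z)$. Since $\Delta^\ell E_{k'}$ has weight $k$, the points $z$ and $-1/z$ contribute $e^{ih}$ and $e^{-ih}$. We obtain
$$G(\theta)=\mathbf 1_{y>b}\,2\cos h(\theta)+\mathbf 1_{y'>b}\,R+W,\tag{3}$$
where
$$|R|=(y'/y)^{k/2}e^{2\pi m(y-y')},\qquad |W|=|E_{k'}(z)|\,e^{-\ell U(z)}\,|I_b(j(z))|.$$
From $\log(y/y')\ge y-y'$ we get
$$|R|\le e^{-\ell(6-2\pi\delta)(y-y')}\le1.\tag{4}$$
On the contour, $K\ll\ell^3$ by (2), and $U\le U(ib)=\mu+O(1/\ell)$ by Lemma 6. Therefore
$$W\ll\ell^3e^{-\ell(U(z)-\mu)}.\tag{5}$$

Now suppose $U(z)>\mu$. Then $y>B\ge b$. Otherwise the arc from $i$ to $z$ would contain a point $z'$ of height $B$, and Lemma 6 would give $U(z)\le U(z')\le\mu$. Thus, with an absolute constant $C$,
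$$|G(\theta)-2\cos h(\theta)|\le1+C\ell^3e^{-\ell(U(e^{i\theta})-\mu)}\qquad\text{whenever }U(e^{i\theta})>\mu.\tag{6}$$
By continuity this also holds at the ends of the arc.

We have $h'\ge\ell(6-2\pi\delta)>0$. So on any interval where the right side of (6) is less than $2$, the function $G$ alternates in sign at the consecutive points where $h\in\pi\mathbb Z$.

**Proof of (b).** By Lemma 6(iii) and compactness, $U(e^{i\theta})-\mu\ge c(\eta)>0$ on $[\pi/2,T(\delta)-\eta]$, uniformly in $\delta$. So (6) gives the stated zeros. Since
$$\frac{h(\theta)-h(\pi/2)}\pi=D\,\Pi(\theta,\delta)+O(1),\tag{7}$$
letting $\eta\to0$ gives $N/D\ge P(\delta)-o(1)$.

**Proof of (a).** We have $\Lambda(-e^{-\pi\sqrt3})=-0.10333$ and $\Lambda(e^{-4\pi/3})=0.37234$ to five places. For $\delta\le0.62$, (1) therefore gives
$$U(\rho)-\mu\ge U(\rho)-U(2i/3)\ge0.38\Big(\pi\sqrt3-\frac{4\pi}3\Big)-0.47568>0.0003.$$
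By Lemma 6(iii), the right side of (6) is less than $2$ on the whole closed arc for large $k$. The function $h/\pi$ increases from $k/4$ to $k/3-m$, so
$$N\ge\lfloor k/3\rfloor-m-\lceil k/4\rceil=\ell-m.$$
Here we used $\lfloor k'/3\rfloor=\lceil k'/4\rceil$, which holds for all six values of $k'$. Since $N\le\deg F=D$, we have $N=D$. ∎

## 4. Proof of Corollary 2

Assertion (A1) is contained in Theorem 1(a).

**Assertion (A2).** Apart from its values $0$ and $1$, the function $\mathcal P(\delta)$ of [CJ] equals $\Pi(\beta,\delta)$ minus a small positive constant. Here $[\alpha,\beta]$ is a subarc for which their search found a height $b$ with
$$2\pi\delta(\sin\alpha-b)<\log\Delta(ib)-\log|\Delta(e^{i\beta})|.$$
Since $\sin\beta\le\sin\alpha$, this inequality implies $U(e^{i\beta})>U(ib)\ge\mu$, and so $\beta\le T(\delta)$. Thus (A2) follows from Theorem 1, whatever the search returns.

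For (A3) and (A4) we compare $T$ with two straight lines. We use the bound
$$96\pi^2\sum_{n\ge1}n\sigma(n)r^n\le975\,r\qquad(0\le r\le0.0044).\tag{8}$$

**The range $0.62\le\delta\le0.9$.** Put $a=\frac43(\delta-0.62)$. We claim that
$$T(\delta)\ge2\pi/3-a.\tag{9}$$
Put $\phi=\pi/6-a\in[0.15,\pi/6]$ and $z=ie^{i\phi}$, and regard $\delta$ as an affine function of $\phi$. We have
$$\Big|\frac{d^2}{d\phi^2}e(nz)\Big|=2\pi n\,|2\pi nz-i|\,|e(nz)|\le4\pi^2n^2|e(nz)|.$$
With (1), (8) and $1-\delta\ge0.1$, this gives
$$\frac{d^2}{d\phi^2}U_\delta(z)\le975e^{-2\pi\cos\phi}-0.2\pi\cos\phi-3\pi\sin\phi.$$
The right side is convex in $\phi$, and its values at $0.15$ and $\pi/6$ are $-0.07\ldots$ and $-1.03\ldots$. So $U_\delta(z)$ is concave in $\phi$, while $U_\delta(ib)$ is affine for fixed $b$. It therefore suffices to compare them at the ends of $[0.62,0.78]$ and of $[0.78,0.9]$:

| $\delta$ | $\operatorname{Im}z$ | $\operatorname{Re}\Lambda(e(z))$ | $U_\delta(z)$ | $U_\delta(2i/3)$ | $U_\delta(0.856i)$ |
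|---|---|---|---|---|---|
| 0.62 | 0.866025 | −0.10333 | 1.96440 | 1.96408 | |
| 0.78 | 0.952253 | −0.02078 | 1.29552 | 1.29388 | 1.29478 |
| 0.90 | 0.988731 | 0.02831 | 0.64954 | | 0.64937 |

Hence $U_\delta(z)>\mu$ throughout the range, which proves (9).

**The range $0.9\le\delta<3/\pi$.** Put $\kappa=3/\pi-\delta<0.055$ and $\phi=1.6\kappa$. We have $\Psi'(i)=-2\pi i\kappa$, and (8) gives $|\Psi''|<3.5$ for $\operatorname{Im}\tau\ge0.9$. Taylor's formula at $i$ yields
$$U(ie^{i\phi})-U(i-i\phi)\ge2\pi\kappa(\phi-\phi^2/2)-3.5\phi^2=\phi^2\Big(\frac{2\pi}{1.6}-\pi\kappa-3.5\Big)>0.$$
So $T(\delta)\ge\pi/2+1.6\kappa$.

**Assertion (A3).** We have $T\ge\Theta$ in all ranges. For $\delta\le0.62$, we saw that $T=2\pi/3$. For $0.62\le\delta\le0.9$, use (9) and $\frac43<2.9832\cdot\frac\pi6$. For $\delta\ge0.9$, use $L(\delta)\le3\kappa$.

For $\delta<0.9546$ we have $h'\gg\ell$. By Theorem 1(b), the gaps between zeros in $[\pi/2,\Theta-\eta]$ are then $O(1/\ell)$. Cut this interval into equal pieces of length about $C/\ell$ with $C$ large, choose one zero in each, and let $\eta\to0$ slowly. The chosen zeros become equidistributed.

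**Assertion (A4) for $\delta\le0.9$.** By Theorem 1(a) we may assume $\delta\ge0.62$, so that $0\le a<0.374$. Write $\Pi=\Pi(2\pi/3-a,\delta)$. Then
$$(1-\delta)(1-\Pi)=\frac{6a}\pi-\delta(1-\cos a+\sqrt3\sin a)\le a\Big(\frac6\pi-\delta(1.732+0.5a-0.31a^2)\Big).$$
The last expression is at most $2.235\,a(1-\delta)$. Indeed, this amounts to
$$(0.62+0.75a)(0.503-0.5a+0.31a^2)\le2.235-6/\pi=0.3251\ldots,$$
and the left side is an increasing cubic that is less than $0.324$ at $a=0.374$. By (9),
$$P(\delta)\ge1-2.98(\delta-0.62)>L(\delta)+0.001.$$
Theorem 1(b) now gives (A4) in this range. ∎

## 5. Proof of Theorem 3

The remaining results use Laplace's method in the following form.

**Lemma 7.** *Let $\psi_n\to\psi$ uniformly on a complex neighbourhood of $[-\frac12,\frac12]$, with $\psi_n$ holomorphic. Assume that $\psi_n'(0)=O(1/n)$, that $\psi''(0)<0$, and that $\operatorname{Re}\psi(x)<\operatorname{Re}\psi(0)$ for $0<|x|\le\frac12$. Let $K_n=O(n^3)$ be continuous functions on $[-\frac12,\frac12]$ that converge uniformly near $0$, with $K_n(0)\to K_0\ne0$. Then*
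$$\int_{-1/2}^{1/2}e^{n\psi_n}K_n\,dx\sim K_0\,e^{n\psi_n(0)}\sqrt{\frac{2\pi}{n|\psi''(0)|}}.$$

*Proof.* Outside a small fixed neighbourhood of $0$, the integrand is exponentially smaller than $|e^{n\psi_n(0)}|$. Inside it, put $x=v/\sqrt n$. By Taylor's formula, $n(\psi_n(x)-\psi_n(0))$ tends to $\psi''(0)v^2/2$ and has real part at most $O(1)-cv^2$. Apply dominated convergence. ∎

Let $\delta\to\delta_0$ and put $T_0=T(\delta_0)$. By Lemma 6(ii), $T_0>\pi/2$. Fix a small $\eta>0$. We count zeros in three ranges.

**The range $\pi/2<\theta\le T_0-\eta$.** By (4) and (5), $R$ and $W$ are exponentially small. So are their $\theta$-derivatives with $b$ held fixed, because differentiating costs only a factor $O(\ell^3)$ in the bounds.

At a zero of $G$ we therefore have $\cos h=o(1)$ and $G'=-2h'\sin h+o(1)$. Between consecutive points with $h\in\pi\mathbb Z$, all zeros are thus simple with the same sign of $G'$, so there is at most one. By (6) and (7), this range contains $D\,\Pi(T_0-\eta,\delta)+O(1)$ zeros.

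**The range $T_0+\eta\le\theta\le2\pi/3-\eta$.** Here $U(z)\le\mu-c$ and $|E_{k'}(z)|\ge c$ for some $c>0$. Since $j(iB)=j(i/B)>1728$, the number $K(iB,j(z))$ is finite and nonzero, also in the limit $\delta=\delta_0$. Moreover $\Psi'(iB)=0$ and $\Psi''(iB)<0$.

Apply Lemma 7 with $n=\ell$ and $\psi_n(x)=\Psi(x+ib)$, along any subsequence on which $k'$ is constant and $\theta$ converges. It gives $|I_b(j(z))|\gg\ell^{-1/2}e^{\ell\mu}$, and hence $|W|\to\infty$ uniformly. The other terms of (3) total at most $3$ in modulus. So $|G|\ge1$ in this range for large $k$.

**The rest of the arc.** This consists of at most two intervals of length at most $3\eta$. By the previous two cases, each lies within $O(\eta)$ of a point where $|G|\ge1$. The $j$-value $X_0\in[0,1728]$ of that point satisfies $|F(X_0)|\ge e^{-C\ell}$.

Lemma 5 with a fixed large $b$ gives $|F(X)|\le e^{C\ell}$ for $|X|\le1729$. The constant $C$ does not depend on $\eta$. By Jensen's formula on $|X-X_0|\le1$, each of the intervals contains $O(\ell/\log(1/\eta))$ zeros.

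Letting $\eta\to0$ proves that $N/D\to P(\delta_0)$.

**The value $\delta=0.94$.** Put $s=1-\delta$, so that $\mu=\min_{0<t<1}(\Lambda(t)-s\log t)$. From $\Lambda(t)\ge24t$ we get
$$\mu\ge s\big(1+\log(24/s)\big)=0.06(1+\log400)>0.419.$$
At $\theta=\pi/2+0.07$, formula (1) gives $U(e^{i\theta})=0.3760\ldots+0.0412\ldots<0.418$. Hence $T(0.94)<\pi/2+0.07$, and
$$P(0.94)<\frac{0.42/\pi-1.88\sin0.07}{0.06}=0.0366\ldots,\qquad\text{whereas } L(0.94)=0.0435\ldots.$$

**The value $\delta=0.621$.** From $\Lambda(t)\ge24t+36t^2\ge25.08t-0.0081$ we get
$$\mu\ge s\big(1+\log(25.08/s)\big)-0.0081>1.9597.$$
But $U(\rho)=1.9589\ldots$. So $T(0.621)<2\pi/3$ and $P(0.621)<1$. ∎

## 6. Proof of Theorem 4

The argument for (a) follows the Cauchy-integral approach to Szegő's theorem [Sz] on the partial sums of $e^w$; compare [KKMM]. We do not use that theorem itself.

Put $p=e(\tau)$ and $q=e(z)$. As $p\to0$, uniformly for $z\in\mathcal F$ with $q\neq p$,
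$$K(\tau,j(z))=(1+o(1))\,\frac q{q-p}.\tag{10}$$
Indeed, if $q$ stays away from $0$, both sides tend to $1$. If $q\to0$, write $1/j=J(q)=q+O(q^2)$. Then
$$K=\frac{E_{14-k'}(\tau)}{E_4(\tau)^3}\cdot\frac{J(q)}{J(q)-J(p)},$$
and $J(q)-J(p)\sim q-p$.

**Proof of (b).** Apply Lemma 5 on the contour $|p|=1/|\ell|$, and suppose $|\ell q|\le\frac12$. On and inside this circle, $\ell\Lambda=O(1)$. The only residue term is $f(z)$, and $|f(z)|\gg|q|^{-D}$. By (10), the integral is $O(|\ell|^D|\ell q|)$. At a zero these cancel, which forces $|\ell q|\ge|\ell q|^{D+1}\gg1$. So every zero has $|q|\gg1/|\ell|$, as claimed.

**Proof of (a).** Put $\varepsilon=(1-\delta)/24=D/(24\ell)\to0$, and write $p=\varepsilon u$ and $q=\varepsilon w$. Then
$$e^{\ell\Psi(\tau)}=\varepsilon^{-D}u^{-D}e^{D\lambda(u)},\qquad\text{where }\lambda(u)=\frac{\Lambda(\varepsilon u)}{24\varepsilon}\to u$$
locally uniformly. The equation $u\lambda'(u)=1$ has a real root $r_0\to1$.

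Take any sequence of points $z\in\mathcal F$ for which $w$ tends to a limit $w_0\ne1$ in $\mathbb C\cup\{\infty\}$. Choose $r\in\{r_0,r_0+1/D\}$ at distance at least $1/(2D)$ from $|w|$. Apply Lemma 5 on the contour $u=re(x)$, $|x|\le\frac12$. The only possible residue term is $f(z)$.

To the integral we apply Lemma 7, with $n=D$ and
$$\psi_n(x)=\lambda(re(x))-\log r-2\pi ix,\qquad\psi(x)=e(x)-2\pi ix,$$
$$K_n=\frac{w-1}w\,K=(1+o(1))\Big(1+\frac{u-1}{w-u}\Big)=O(D).$$
The result is
$$\varepsilon^DF(j(z))=\frac w{w-1}\,A+\mathbf 1_{|w|<r}\,(1+o(1))\,w^{-D}e^{D\lambda(w)},\qquad |A|^{1/D}\to e.\tag{11}$$

If the points $z$ are zeros, the second term must be present and have the same modulus as the first. Taking $D$-th roots gives $|w_0|\le1$ and $|w_0e^{1-w_0}|=1$. Since also $1\in\mathcal S$, every limit point of the rescaled zeros lies on $\mathcal S$.

Conversely, suppose that a disc in $0<|w|<1$, centred on $\mathcal S$, were free of zeros along a subsequence. The functions $D^{-1}\log|\varepsilon^DF(j(z))|$ would then be harmonic in $w$ on that disc. By (11) they are locally uniformly bounded above, and off $\mathcal S$ they converge to $\max(1,\operatorname{Re}w-\log|w|)$. By Harnack's theorem this limit would be harmonic. That is impossible, since it is constant on an open subset of the disc but not on the whole disc. ∎
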